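\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Cb}{\bar{\mathcal C}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of wave breaking for the NVW equation]{A short proof of wave breaking for the nonlinear variational wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galtung and Grunert gave conditions on the initial data under which a conservative solution of $u_{tt}-c(u)(c(u)u_x)_x=0$ breaks along a prescribed characteristic, together with an interval containing the breaking time. We give a short proof of their criteria, with the same interval and slightly weaker hypotheses. Along the characteristic, weighted square roots of the Lagrangian densities of length and energy solve a linear system in which both unknowns are monotone. One integration of each equation locates the breaking time.
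\end{abstract}

\maketitle

\section{Introduction}

This note concerns the nonlinear variational wave (NVW) equation
\begin{equation}\label{NVW}
u_{tt}-c(u)(c(u)u_x)_x=0
\end{equation}
for a real function $u$ of $(t,x)\in\Real^2$. Saxton \cite{Sax} introduced it to describe the orientation of the molecules in a nematic liquid crystal, and its weakly nonlinear one-way limit is the Hunter--Saxton equation \cite{HS}. Throughout, the wave speed satisfies
\begin{equation}\label{cond:c}
\kappa^{-1}\le c\le\kappa,\qquad \abs{c'}\le\lambda,\qquad \abs{c''}\le\bar\lambda
\end{equation}
on $\Real$, with constants $\kappa>1$ and $\lambda,\bar\lambda\ge0$.

\subsection{Formation of singularities}
If $u$ is smooth, then $R=u_t+c(u)u_x$ and $S=u_t-c(u)u_x$ obey
\begin{equation}\label{eq:RS}
R_t-cR_x=\frac{c'}{4c}(R^2-S^2),\qquad S_t+cS_x=\frac{c'}{4c}(S^2-R^2).
\end{equation}
The quadratic terms can drive $R$ or $S$ to infinity while $u$ stays bounded, which is known as wave breaking. Glassey, Hunter, and Zheng \cite{GHZ} proved that this happens for certain concentrated data of small energy. For extensions to a family of equations containing \eqref{NVW}, see Sugiyama \cite{Sug} and the references there.

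Bressan and Zheng \cite{BZ} continued solutions past wave breaking without loss of energy. Holden and Raynaud \cite{HR} constructed these \emph{conservative solutions} also for data whose energy has a singular part, and uniqueness is treated in \cite{BCZ}.

\subsection{Criteria for wave breaking}
Galtung and Grunert \cite[Theorems 3.1--3.4]{GG} showed how to predict wave breaking for general conservative solutions. Suppose that $c'(u_0(\bar x))\ne0$, where the subscript $0$ marks initial values. In outline, their results are as follows.
\begin{itemize}
\item \textbf{Backward characteristics}: If $\abs{R_0(\bar x)}$ exceeds a threshold determined by the total energy, $\abs{c'(u_0(\bar x))}$, and the constants in \eqref{cond:c}, then $R$ blows up on the backward characteristic through $(0,\bar x)$. The breaking time has the sign of $c'(u_0)R_0(\bar x)$ and lies in an explicit interval.
\item \textbf{Forward characteristics}: The same holds for $S$ on the forward characteristic through $(0,\bar x)$.
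\end{itemize}

Their proof, the only one we know of, writes the Lagrangian length density $x_\xi$ as the exponential of an integral involving $R$. It derives a Riccati equation for $R$, encloses $R$ by a nonlinear comparison result, and integrates these bounds to show that the exponent diverges. The breaking time is then estimated through the zeros of two cubic polynomials, and a change of coordinates gives the other direction of time.

These steps can be avoided. Position and cumulative energy satisfy the same equation in Lagrangian coordinates. Because of this, weighted square roots $p$ and $q$ of their densities solve the linear system \eqref{eq:lin} below, and $\abs R=q/p$. Both functions decrease, the energy keeps $q$ away from zero, and so $p$ is driven to zero at a controlled rate. Theorems \ref{thm:back} and \ref{thm:for}, proved in this way, contain the four theorems of \cite{GG} with the same constants. The only result we import is the construction of the solution in \cite{HR}.

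Several ingredients are borrowed. The use of the energy to bound the influence of the opposite family of waves, and to keep $c'(u)$ from changing sign, goes back to \cite{GHZ}. We take the quantitative form of both estimates, and the weight $c^{-1/2}$, from \cite{GG}. It is classical that a Riccati equation is solved by a quotient of solutions to a linear system. The square root of the derivative of the flow was used by Lenells \cite{Len} for the Hunter--Saxton equation and by Lee \cite{Lee} for the Camassa--Holm equation, see also \cite[Section 4.2]{LYY}. What we add is the system \eqref{eq:lin} for \eqref{NVW} and the observation that its monotonicity suffices.

\section{Background}\label{sec:back}

We recall how conservative solutions are defined in \cite{HR}, beginning with the admissible data.

\begin{definition}[Eulerian coordinates]
We write $(u,R,S,\mu,\nu)\in\D$ if $u,R,S\in L^2(\Real)$, $2c(u)u_x=R-S$, and $\mu,\nu$ are finite positive Radon measures with absolutely continuous parts $\frac14R^2\,dx$ and $\frac14S^2\,dx$.
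\end{definition}

Fix $(u_0,R_0,S_0,\mu_0,\nu_0)\in\D$ with total energy $E_0=(\mu_0+\nu_0)(\Real)>0$. The functions
\begin{align*}
x_1(\xi)&=\sup\{x\mid x+\mu_0((-\infty,x))<\xi\},\\
x_2(\eta)&=\sup\{x\mid x+\nu_0((-\infty,x))<\eta\}
\end{align*}
are nondecreasing, Lipschitz continuous, and onto $\Real$. The line $t=0$ is represented by a continuous curve $\Cb\subset\{(\xi,\eta)\mid x_1(\xi)=x_2(\eta)\}$, along which both coordinates are nondecreasing and run through all of $\Real$. On $\Cb$ one prescribes
\begin{equation}\label{init:1}
t=0,\quad x=x_1(\xi)=x_2(\eta),\quad U=u_0(x),\quad J=\xi+\eta-2x\in[0,E_0],
\end{equation}
and, for almost every $\xi$ and $\eta$, respectively,
\begin{equation}\label{init:2}
\begin{aligned}
2x_\xi&=1-J_\xi=x_1'(\xi), &\qquad cU_\xi&=R_0(x)x_\xi,\\
2x_\eta&=1-J_\eta=x_2'(\eta), & cU_\eta&=-S_0(x)x_\eta.
\end{aligned}
\end{equation}
From here on, $c$ and $c'$ without an argument are evaluated at $U$.

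\begin{theorem}[Holden and Raynaud \cite{HR}]\label{thm:HR}
There is a locally Lipschitz map $Z=(t,x,U,J)$ on $\Real^2$, with $Z_\xi(\xi,\cdot)$ and $Z_\eta(\cdot,\eta)$ locally Lipschitz for almost every $\xi$ and $\eta$, which takes the data \eqref{init:1}--\eqref{init:2} and satisfies almost everywhere
\begin{subequations}\label{eq:Lagr}
\begin{align}
F_{\xi\eta}&=\frac{c'}{2c}(F_\xi U_\eta+F_\eta U_\xi)\qquad\text{for }F=x\text{ and }F=J,\label{eq:F}\\
U_{\xi\eta}&=\frac{c'}{2c^3}(x_\xi J_\eta+x_\eta J_\xi)-\frac{c'}{2c}U_\xi U_\eta,\label{eq:U}
\end{align}
\end{subequations}
as well as
\begin{gather}
x_\xi=ct_\xi\ge0,\qquad x_\eta=-ct_\eta\ge0,\qquad J_\xi\ge0,\qquad J_\eta\ge0,\label{rel:sign}\\
(cU_\xi)^2=2x_\xi J_\xi,\qquad (cU_\eta)^2=2x_\eta J_\eta.\label{rel:cone}
\end{gather}
The conservative solution of \eqref{NVW} is given at the point $(t,x)(\xi,\eta)$ by
\begin{equation}\label{rel:Euler}
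u=U,\qquad R=\frac{cU_\xi}{x_\xi}\ \text{ if }x_\xi>0,\qquad S=-\frac{cU_\eta}{x_\eta}\ \text{ if }x_\eta>0.
\end{equation}
\end{theorem}

Since $Z_\eta$ is continuous in $\xi$, the relations for $Z_\eta$ in \eqref{rel:sign} and \eqref{rel:cone} hold almost everywhere on each vertical line. The same goes for $Z_\xi$ on horizontal lines. We need three direct consequences.

\begin{lemma}\label{lem:line}
We have $0\le J\le E_0$. On each vertical or horizontal line, $t$ is monotone and takes every real value, and any two points $P,Q$ of the line satisfy
\begin{equation}\label{est:U}
\abs{U(P)-U(Q)}^2\le2\kappa E_0\,\abs{t(P)-t(Q)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rel:sign}, $t$ is monotone and $J$ is nondecreasing in each variable. Every point lies coordinatewise between two points of $\Cb$, so $0\le J\le E_0$. Joining $(\xi,\eta)$ to $\Cb$ vertically and horizontally, with $\abs{dx}\le\kappa\abs{dt}$ on both segments, gives $\abs{x_1(\xi)-x_2(\eta)}\le2\kappa\abs{t(\xi,\eta)}$. Hence $\abs t\to\infty$ at both ends of each line. Finally, \eqref{rel:cone} gives $U_\eta^2\le2\kappa\abs{t_\eta}J_\eta$ and $U_\xi^2\le2\kappa t_\xi J_\xi$, and \eqref{est:U} follows by the Cauchy--Schwarz inequality.
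\end{proof}

Vertical lines thus parametrize the backward characteristics, which have velocity $-c(u)$, and horizontal lines the forward ones, which have velocity $c(u)$. The values of $R$ and $S$ along them are given by \eqref{rel:Euler}. If a whole segment corresponds to a single time, our statements apply to each of its points.

\section{Prediction of wave breaking}

Fix $\bar x\in\Real$ and a point $(\xi_0,\eta_0)\in\Cb$ with $x(\xi_0,\eta_0)=\bar x$.

\subsection{Breaking along backward characteristics}\label{sub:back}
Let $y(t)$ be the characteristic parametrized by the line $\xi=\xi_0$, so that $y(0)=\bar x$. As in \cite[Section 3.1]{GG}, speaking of the value $R_0(\bar x)$ presupposes that $Z_\xi$ is defined and satisfies \eqref{init:2}--\eqref{rel:cone} on this line, with $x_\xi(\xi_0,\eta_0)>0$. This is so for almost every $\bar x$, because $x_1$ maps null sets and the set $\{x_1'=0\}$ to null sets. See also Section \ref{sub:rem2}.

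With the integrating factor $c^{-1/2}$, equation \eqref{eq:F} reads
\begin{equation}\label{eq:weighted}
\Big(\frac{F_\xi}{\sqrt c}\Big)_\eta=\frac{c'U_\xi}{2c^{3/2}}F_\eta\qquad\text{for }F=x\text{ and }F=J.
\end{equation}
We therefore introduce
\begin{equation*}
p=\Big(\frac{x_\xi}{\sqrt c}\Big)^{1/2}\quad\text{and}\quad q=\Big(\frac{2J_\xi}{\sqrt c}\Big)^{1/2}.
\end{equation*}
By \eqref{rel:cone} and \eqref{rel:Euler}, we have $pq=\sqrt c\,\abs{U_\xi}$, and $q/p=\abs R$ where $p>0$.

Assume that $c'(u_0)R_0(\bar x)\neq0$ and let $\epsi=\pm1$ be its sign, which is also the sign of $c'U_\xi$ at $(\xi_0,\eta_0)$. We evaluate all functions at $(\xi_0,\eta_0-\epsi s)$ for $s\ge0$, and write a dot for $d/ds$. The elapsed time $\tau=\epsi t$ starts at $0$, satisfies $\dot\tau=x_\eta/c\ge0$, and tends to infinity by Lemma \ref{lem:line}. As long as $c'U_\xi$ does not vanish, it equals $\epsi\abs{c'}pq/\sqrt c$, and $p$ and $q$ are positive and locally Lipschitz. The two equations \eqref{eq:weighted} then become
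\begin{equation}\label{eq:lin}
\dot p=-\frac{\abs{c'}}{4c}\,\dot\tau\,q,\qquad \dot q=-\frac{\abs{c'}}{2c^2}\,J_\eta\,p.
\end{equation}

To control $c'$, let $K\ge0$ be any constant such that
\begin{equation}\label{def:K}
\abs{u(t,y(t))-u_0(\bar x)}\le K\sqrt{\abs t}\qquad\text{for all }t\in\Real.
\end{equation}
By \eqref{est:U}, one may always take $K=\sqrt{2\kappa E_0}$. The criteria in \cite{GG} are stated with a constant $D$ for which $\abs{u(t,x)-u(t',x')}\le D\sqrt{\abs{t-t'}+\abs{x-x'}}$. Since $\abs{y(t)-\bar x}\le\kappa\abs t$, every such $D$ gives the admissible choice $K=D\sqrt{1+\kappa}$.

\begin{theorem}[Breaking along backward characteristics]\label{thm:back}
Consider the conservative solution with data $(u_0,R_0,S_0,\mu_0,\nu_0)\in\D$, and let $K$ satisfy \eqref{def:K}. Suppose that
\begin{itemize}
\item $c'(u_0)R_0(\bar x)$ is nonzero, with sign $\epsi$,
\item $\abs{R_0(\bar x)}=A\lambda\kappa^2E_0$ for some $A>\frac12$,
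\item $12\bar\lambda^2K^2\le\big(1-\frac1{2A}\big)\frac1\kappa\abs{c'(u_0(\bar x))}^3\abs{R_0(\bar x)}$,
\end{itemize}
and put
\begin{equation*}
b=\frac1{4\kappa}\Big(1-\frac1{2A}\Big)\abs{c'(u_0)R_0(\bar x)},\qquad \tilde b=\frac\kappa4\abs{c'(u_0)R_0(\bar x)}.
\end{equation*}
Then the wave breaks along $y$ at a time $t_*$ with
\begin{equation}\label{est:time}
\frac{3}{5\tilde b}\le\epsi t_*\le\frac3b.
\end{equation}
More precisely, $R(t,y(t))$ is finite for $t$ strictly between $0$ and $t_*$, and as $t\to t_*$ from this side, $x_\xi\to0$ and $\abs{R(t,y(t))}\to\infty$.
\end{theorem}

\begin{proof}
Write $k=\abs{c'(u_0(\bar x))}$, $r=\abs{R_0(\bar x)}$, and $T=3/b$. The third hypothesis says that $\bar\lambda K\sqrt T\le k$, so \eqref{cond:c} and \eqref{def:K} give
\begin{equation}\label{est:cprime}
\abs{c'(U)-c'(u_0(\bar x))}\le k\sqrt{\tau/T}.
\end{equation}
Let $s_*>0$ be the first $s$ at which $pq=0$ or $\tau=T$. On $[0,s_*)$ neither $U_\xi$ nor $c'$ vanishes, so \eqref{eq:lin} holds there, and $p$ and $q$ are nonincreasing. As the system is linear, we may divide both by $p(0)$ and assume that $p(0)=1$ and $q(0)=r$.

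Since $p\le1$ and $0\le J\le E_0$, integrating the second equation of \eqref{eq:lin} gives
\begin{equation}\label{est:q}
r\ge q\ge r-\frac12\lambda\kappa^2E_0=\Big(1-\frac1{2A}\Big)r>0.
\end{equation}
Inserting \eqref{est:cprime} and \eqref{est:q} into the first equation, we find
\begin{equation}\label{est:pdot}
b\big(1-\sqrt{\tau/T}\big)\dot\tau\le-\dot p\le\tilde b\big(1+\sqrt{\tau/T}\big)\dot\tau.
\end{equation}
Because $\int_0^\tau\sqrt{\sigma/T}\,d\sigma\le\frac23\tau$ for $\tau\le T$, this integrates to
\begin{equation}\label{est:p}
\frac b3\,\tau\le1-p\le\frac{5\tilde b}3\,\tau.
\end{equation}

By continuity, \eqref{est:q} and \eqref{est:p} hold at $s_*$ too. If $pq=0$ there, then $p(s_*)=0$ by \eqref{est:q}. If $\tau=T$ there, then $p(s_*)=0$ by \eqref{est:p}. In either case, \eqref{est:p} at $s_*$ is the claim \eqref{est:time} for $t_*=\epsi\tau(s_*)$. Finally, \eqref{est:pdot} gives $0<p\le2\tilde b\abs{t_*-t}$ on $[0,s_*)$, so $x_\xi\to0$ and $\abs R=q/p\to\infty$ as $t\to t_*$.
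\end{proof}

Taking $K=D\sqrt{1+\kappa}$ and $A\ge1$, we recover \cite[Theorem 3.1]{GG} for $\epsi=-1$ and \cite[Theorem 3.2]{GG} for $\epsi=1$.

\subsection{Breaking along forward characteristics}
Let $z(t)$ be the characteristic parametrized by the line $\eta=\eta_0$, so that $z(0)=\bar x$. The value $S_0(\bar x)$ is understood as in Section \ref{sub:back}, now with $x_\eta(\xi_0,\eta_0)>0$. Let $\epsi$ be the sign of $c'(u_0)S_0(\bar x)$, and evaluate
\begin{equation*}
p=\Big(\frac{x_\eta}{\sqrt c}\Big)^{1/2},\qquad q=\Big(\frac{2J_\eta}{\sqrt c}\Big)^{1/2},\qquad\tau=\epsi t
\end{equation*}
at $(\xi_0+\epsi s,\eta_0)$ for $s\ge0$. Then $q/p=\abs S$ and $\dot\tau=x_\xi/c\ge0$.

Equation \eqref{eq:F} is symmetric in $\xi$ and $\eta$, so \eqref{eq:weighted} holds with the two variables exchanged. Two signs have changed: $d/ds$ is now $\epsi\partial_\xi$, and $c'U_\eta$ starts with the sign $-\epsi$ by \eqref{init:2}. These changes cancel, and we obtain \eqref{eq:lin} with $J_\xi$ in place of $J_\eta$. The proof above therefore gives the following result, which contains \cite[Theorems 3.3 and 3.4]{GG}.

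\begin{theorem}[Breaking along forward characteristics]\label{thm:for}
Theorem \ref{thm:back} remains true if $R_0$, $R$, $y$, and $x_\xi$ are replaced by $S_0$, $S$, $z$, and $x_\eta$ in \eqref{def:K}, in the three hypotheses, in $b$ and $\tilde b$, and in the conclusion.
\end{theorem}

\subsection{Remark}
With $K=\sqrt{2\kappa E_0}$, all hypotheses of Theorem \ref{thm:back} are met as soon as $c'(u_0(\bar x))\ne0$ and
\begin{equation*}
\abs{R_0(\bar x)}>\kappa^2E_0\Big(\frac\lambda2+\frac{24\bar\lambda^2}{\abs{c'(u_0(\bar x))}^3}\Big).
\end{equation*}
The same threshold applies to $\abs{S_0(\bar x)}$ in Theorem \ref{thm:for}.

\subsection{Remark}\label{sub:rem2}
Theorem \ref{thm:HR} leaves $Z_\xi$ undefined on a null set of vertical lines. The criterion extends to such a line once a value $R_0(\bar x)$ has been fixed, for instance by continuity. On any vertical line, \eqref{eq:Lagr} is a linear system of ordinary differential equations for $(x_\xi,U_\xi,J_\xi)$ with locally bounded coefficients. Define this triple to be the solution whose value at $\eta_0$ is
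\begin{equation*}
\frac1{4+R_0^2}\Big(2,\ \frac{2R_0}{c(u_0)},\ R_0^2\Big)(\bar x),
\end{equation*}
which is what \eqref{init:2} and \eqref{rel:cone} prescribe on the other lines with $x_1'>0$. Both $cU_\xi^2$ and $2x_\xi J_\xi/c$ have the $\eta$-derivative $c'c^{-2}U_\xi(x_\xi J_\eta+x_\eta J_\xi)$, so \eqref{rel:cone} holds on the whole line. Since the triple never vanishes, $x_\xi$ and $J_\xi$ stay nonnegative. Section \ref{sub:back} uses no other property of $Z_\xi$, and so it applies unchanged. Horizontal lines are handled in the same way.

\end{document}
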